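\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Exp}{\mathscr{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sint}{\mathbin{\bullet}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Stochastic Exponentials and Independent Increments:\\
A Short Proof of the \v{C}ern\'y--Ruf Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a complex-valued semimartingale with independent increments, \v{C}ern\'y and Ruf
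determined when the stochastic exponential is integrable, computed its mean, and showed
that it is never a strict local martingale. This note gives a short proof of their
theorem in full generality, including fixed times of discontinuity and jumps of size $-1$.
The main step is a pathwise bound on the running maximum, to which Doob's $L^2$ inequality
and Gronwall's lemma apply. Neither multiplicative compensation nor a change of measure
is needed. The proof also shows that the running maximum is integrable.
\end{abstract}

\section{Introduction}

The mean of a stochastic exponential $\Exp(Y)$, where $Y$ has independent increments, is
needed in several kinds of calculation.
\begin{itemize}
\item \emph{Characteristic functions}, where it gives the L\'evy--Khintchin formula, e.g.,
Jacod and Shiryaev \cite[Section~II.4]{JS}.
\item \emph{Changes of measure}, where a candidate density must have mean one, e.g.,
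Kallsen and Muhle-Karbe \cite{KMK}.
\item \emph{Moments of generalized Ornstein--Uhlenbeck processes}, e.g., Behme \cite{Behme}.
\item \emph{Mellin transforms of signed wealth processes}, e.g., \v{C}ern\'y and Ruf
\cite[Examples~4.4 and 4.5]{CR}.
\end{itemize}

The general formula is due to \v{C}ern\'y and Ruf \cite[Theorem~1.1]{CR}. We obtain it
together with a maximal bound, which Theorem~\ref{T:max} makes explicit.

\begin{theorem}\label{T:intro}
If a $\Cx$--valued semimartingale $Y$ with independent increments is special, with
predictable finite-variation part $B^Y$, then
\[
\E\Big[\sup_{s\le t}|\Exp(Y)_s|\Big]<\infty
\quad\text{and}\quad
\E[\Exp(Y)_t]=\Exp(B^Y)_t,\qquad t\ge0.
\]
\end{theorem}

The full result, \cite[Theorem~4.1]{CR}, has two further parts. Integrability of $\Exp(Y)$
forces $Y$ to be special before the first deterministic time at which $Y$ is certain to
jump by $-1$. Also, $\Exp(Y)$ is a martingale as soon as it is a local martingale. All of
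this is restated and proved in Theorem~\ref{T:main}.

The proof in \cite{CR} uses the calculus of semimartingale representations \cite{CRrep} to
write $|\Exp(Y)|$ as the stochastic exponential of a second process with independent
increments. A multiplicative compensation theorem \cite[Theorem~3.1]{CR} is then applied to
three different processes. As this involves dividing by $\Exp(B^Y)$, the zeros of
$\Exp(B^Y)$ need their own treatment. The proof below omits these steps and works directly
with $Z=\Exp(Y)$ and its running maximum $Z^*$. It rests on two observations.
\begin{itemize}
\item Dividing the integrand in $Z=1+\int Z_-\,\dd Y$ by $\sqrt{Z^*_-}$ turns the $L^1$
estimate for $Z^*$ into an $L^2$ estimate. Once $Z^*$ is integrable, the formula for the
mean follows by taking expectations in this same equation.
\item For the converse, $\E[|Z_T|\mid\F_s]\ge\delta|Z_s|$ for all $s\le T$, with the single
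constant $\delta=\E[|Z_T|/Z_T^*]$. If $Z_T$ is integrable and not almost surely zero, then
$Z$ is dominated on $[0,T]$ by a martingale, and is therefore special there.
\end{itemize}

Special cases of the theorem predate \cite{CR}. For the martingale property, see Cont and
Tankov \cite[Proposition~8.23]{CT} for L\'evy processes, Kallsen and Muhle-Karbe
\cite[Proposition~3.12]{KMK} for positive exponentials, and Sato \cite{Sato} for the related
question of uniform integrability. Behme \cite[Proposition~3.1]{Behme} has both conclusions
of Theorem~\ref{T:intro} for nonsingular exponentials of matrix-valued L\'evy processes.

The tools also have precedents. Weighting an integrand by a power of an increasing process
and integrating by parts is the device of Getoor and Sharpe \cite{GS} for moment
inequalities of continuous martingales; see also \cite[Section~III.3]{IW}. Berger, K\"uhn,
and Schilling \cite{BKS} use Gronwall's lemma to study moments of L\'evy processes and of
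stochastically continuous additive processes. They also use a uniform lower bound on future
increments, in the manner of Ottaviani's inequality, and the second observation above is of
that type. The outline of the converse, which shows first that the exponential is special
and then that $Y$ is, comes from \cite{CR}. So does the idea of checking the finiteness of a
deterministic compensator on the paths that have not reached zero; see the proof of
\cite[Corollary~5.10]{CR}.

Section~\ref{S:setup} lists the textbook facts that are used. Section~\ref{S:max} proves
Theorem~\ref{T:intro}, and Section~\ref{S:main} completes the proof of the full theorem.
Section~\ref{S:end} comments on the scope of the argument.

\section{Setup and notation}\label{S:setup}

\subsection{Preliminaries}

We work on a probability space $(\Omega,\F,\P)$ with a right-continuous filtration $(\F_t)$,
follow the conventions of \cite{JS}, and identify $\Cx$ with $\R^2$. Statements about paths
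hold almost surely. For a c\`adl\`ag process $X$ we write $X^*_t=\sup_{s\le t}|X_s|$ and
$X^T=X_{\cdot\wedge T}$, and we set $X_{0-}=X_0$. The integral of $H$ against $X$ over
$(0,\cdot\,]$ is $H\sint X$, and $\Var(A)$ is the total variation process of $A$.

For a $\Cx$--valued locally square-integrable martingale $L$ with $L_0=0$, put
$\langle L\rangle=\langle\operatorname{Re}L\rangle+\langle\operatorname{Im}L\rangle$. Then
$\langle H\sint L\rangle=|H|^2\sint\langle L\rangle$ for locally bounded predictable $H$.
Doob's inequality gives $\E[(L^*_\rho)^2]\le4\E[\langle L\rangle_\rho]$ for bounded stopping
times $\rho$.

Let $\mu^X$ be the jump measure of a semimartingale $X$, let $\nu^X$ be its compensator, and
put $\psi(x)=|x|\wedge|x|^2$. By \cite[I.4.23 and II.2.29a]{JS},
\begin{equation}\label{eq:special}
X\text{ is special}
\iff (X-X_0)^*\text{ is locally integrable}
\iff \psi*\nu^X\text{ is finite-valued}.
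\end{equation}
In that case $B^X$ denotes the predictable finite-variation part of $X$, with $B^X_0=0$. For
a deterministic $\tau\in(0,\infty]$, we call $X$ special on $[0,\tau)$ if $X^T$ is special
for every $T<\tau$. The process $B^X$ is then defined on $[0,\tau)$.

\subsection{Stochastic exponentials}

Let $Y$ be a $\Cx$--valued semimartingale. By \cite[I.4.61]{JS}, the equation
$Z=1+Z_-\sint Y$ has exactly one c\`adl\`ag adapted solution,
\[
Z=\Exp(Y)=\e^{Y-Y_0-\frac12[Y,Y]^c}\prod_{s\le\cdot}(1+\Delta Y_s)\e^{-\Delta Y_s}.
\]
Let $\sigma=\inf\{t:\Delta Y_t=-1\}$. The formula shows that
\begin{gather}
Z=0\text{ on }[\sigma,\infty),\qquad
Z\ne0\text{ on }[0,\sigma),\qquad
\inf_{t\le T}|Z_{t-}|>0\text{ on }\{\sigma\ge T\};\label{eq:zeros}\\
Z_t=Z_s\,\Exp(Y-Y^s)_t,\qquad s\le t.\label{eq:flow}
\end{gather}
Here and below, $T$ is a finite deterministic time.

\subsection{Independent increments}

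The semimartingale $Y$ has independent increments if $Y-Y^s$ is independent of $\F_s$ for
every $s\ge0$. Then $\Exp(Y-Y^s)$ is independent of $\F_s$ as well. Separating the large
jumps, we write
\begin{equation}\label{eq:dec}
Y=Y_0+L+A,\qquad A=D+(x\one_{\{|x|>1\}})*\mu^Y,
\end{equation}
where $L$ is a local martingale with bounded jumps, $D$ is predictable of finite variation,
and $L_0=D_0=0$. The characteristics of a semimartingale with independent increments are
deterministic \cite[II.4.15]{JS}. Hence $D$, $\nu^Y$, and $\langle L\rangle$ are
deterministic, and so is $B^Y$ when $Y$ is special; see \cite[II.2.17 and II.2.29a]{JS}.
This is the only result on independent increments that we import. It is also used in
\cite{CR}.

\section{The running maximum and the mean}\label{S:max}

\begin{theorem}[Maximal bound and mean]\label{T:max}
Let $Y$ be a $\Cx$--valued special semimartingale with independent increments, and let
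$Z=\Exp(Y)$. In the notation of \eqref{eq:dec}, set
\[
K=16\langle L\rangle+2\Var(D)+2(|x|\one_{\{|x|>1\}})*\nu^Y,
\]
which is deterministic, and finite by \eqref{eq:special}. Then
\[
\E[Z^*_t]\le2\e^{K_t}\quad\text{and}\quad\E[Z_t]=\Exp(B^Y)_t,\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
Put $G=\sqrt{Z^*}\ge1$ and $N=(Z_-/G_-)\sint L$, so that
$\langle N\rangle\le Z^*_-\sint\langle L\rangle$. As $G$ is non-decreasing, integration by
parts gives
\[
|Z_-\sint L|=|G_-\sint N|=\Big|GN-\int_{(0,\cdot\,]}N_s\,\dd G_s\Big|
\le2GN^*\le\tfrac12Z^*+2(N^*)^2.
\]
Insert this into $Z=1+Z_-\sint L+Z_-\sint A$ and take running maxima. Since $Z^*$ is finite
on each path, the term $\frac12Z^*$ can be moved to the left, which leaves
\begin{equation}\label{eq:path}
Z^*\le2+4(N^*)^2+2Z^*_-\sint\Var(A).
\end{equation}

Fix $n\ge1$, and let $\rho=\inf\{t:Z^*_t>n\}$ and $f(t)=\E[Z^*_{t\wedge\rho}]$. Take
expectations in \eqref{eq:path} at time $t\wedge\rho$. Applying Doob's inequality to $N$ and
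replacing $\mu^Y$ by its compensator, we get
\[
f(t)\le2+\E\big[(Z^*_-\sint K)_{t\wedge\rho}\big]\le2+\int_{(0,t]}f(s-)\,\dd K_s.
\]
The middle expression is at most $2+nK_t$, so $f$ is bounded on compacts. Gronwall's lemma
now yields $f\le2\e^K$. (The usual iteration allows $K$ to jump, because
$(K_-)^j\sint K\le K^{j+1}/(j+1)$ for $j\ge0$.) Letting $n\uparrow\infty$ proves the first
claim.

The local martingale $Z-Z_-\sint B^Y=1+Z_-\sint(Y-B^Y)$ is bounded on $[0,t]$ by the
integrable random variable $Z^*_t(1+\Var(B^Y)_t)$. It is therefore a martingale with mean
one. By dominated convergence, $m(t)=\E[Z_t]$ is c\`adl\`ag with $m(t-)=\E[Z_{t-}]$. Since
$B^Y$ is deterministic, Fubini's theorem gives $m=1+m_-\sint B^Y$, that is, $m=\Exp(B^Y)$.
\end{proof}

\section{Integrability and the martingale property}\label{S:main}

Throughout this section, $Y$ is a $\Cx$--valued semimartingale with independent increments,
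$Z=\Exp(Y)$, and
\[
\tau=\inf\{t\ge0:\P[\Delta Y_t=-1]=1\},\qquad\inf\emptyset=\infty.
\]
Clearly $\sigma\le\tau$, so $Z$ vanishes on $[\tau,\infty)$.

\begin{theorem}[{\v{C}ern\'y and Ruf \cite[Theorem~4.1]{CR}}]\label{T:main}\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{M1} Let $T<\tau$. Then $\E[|Z_T|]<\infty$ exactly when $Y^T$ is special, and in
that case $\E[Z_t]=\Exp(B^Y)_t$ for $t\le T$.
\item\label{M2} One has $\E[|Z_t|]<\infty$ for all $t\ge0$ exactly when $Y$ is special on
$[0,\tau)$. In that case $\E[Z_t]$ equals $\Exp(B^Y)_t$ for $t<\tau$ and zero for $t\ge\tau$.
\item\label{M3} The process $Z$ is a martingale exactly when it is a local martingale.
\end{enumerate}
\end{theorem}

To recover $Y$ from $Z$, we first check that $Z$ survives until $\tau$ with positive
probability. The first assertion below corresponds to \cite[Lemma~4.2]{CR}, where it is
derived by multiplicative compensation.

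\begin{lemma}[Survival]\label{L:survive}
We have $\P[\sigma>T]>0$ for $T<\tau$, and $\P[\sigma\ge T]>0$ for $T\le\tau$.
\end{lemma}

\begin{proof}
Let $r\in(0,\tau]$ be the essential supremum of $\sigma$. If $r=\infty$, there is nothing to
prove. Otherwise, as jumps of size $-1$ cannot accumulate at $r$, there is $s<r$ such that
$C=\{\Delta Y\ne-1\text{ on }(s,r)\}$ has positive probability. Now $C$ is independent of
$\F_s$, and $\Delta Y_r$ is independent of $\F_{r-}$. Hence
\[
\P[\sigma\ge r]=\P[\sigma>s]\,\P[C]>0,\qquad
0=\P[\sigma>r]=\P[\sigma\ge r]\,\P[\Delta Y_r\ne-1].
\]
Thus $\P[\Delta Y_r=-1]=1$, so $r=\tau$, and both claims follow.
\end{proof}

\begin{proposition}[Integrability criteria]\label{P:equiv}
For $T\le\tau$, the following three conditions are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{c1} $Y^T$ is special.
\item\label{c2} $\E[Z^*_T]<\infty$.
\item\label{c3} $Z^T$ is special.
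\end{enumerate}
If $T<\tau$, they are also equivalent to
\begin{enumerate}[label={\rm(\roman*)},start=4]
\item\label{c4} $\E[|Z_T|]<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{T:max}, applied to $Y^T$, shows that \ref{c1} implies \ref{c2}. Condition
\ref{c2} implies \ref{c4} trivially, and \ref{c3} by \eqref{eq:special}.

Suppose \ref{c3} holds. Since $\Delta Z=Z_-\Delta Y$, criterion \eqref{eq:special} gives
$\psi(Z_-x)*\nu^Y_T=\psi*\nu^Z_T<\infty$ almost surely. With
$\varepsilon=\inf_{t\le T}|Z_{t-}|\le1$, we obtain
\[
(\varepsilon^2\psi)*\nu^Y_T\le\psi(Z_-x)*\nu^Y_T<\infty.
\]
By \eqref{eq:zeros} and Lemma~\ref{L:survive}, $\varepsilon>0$ with positive probability.
The deterministic quantity $\psi*\nu^Y_T$ is therefore finite, which is \ref{c1}.

Suppose $T<\tau$ and \ref{c4} holds. By \eqref{eq:zeros} and Lemma~\ref{L:survive},
$\delta=\E[|Z_T|/Z^*_T]>0$. For $s\le T$, the random variable $R_s=|\Exp(Y-Y^s)_T|$ is
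independent of $\F_s$, and \eqref{eq:flow} gives $|Z_T|=|Z_s|R_s\le Z^*_TR_s$. Hence
$\E[R_s]\ge\delta$ and, with the convention $0\cdot\infty=0$,
\[
U_s:=\E[|Z_T|\mid\F_s]=|Z_s|\,\E[R_s]\ge\delta|Z_s|.
\]
Taking the martingale $U$ c\`adl\`ag, we get $Z^*\le U^*/\delta$ on $[0,T]$. By
\eqref{eq:special}, $U^*$ is locally integrable. So is $(Z^T)^*$, which is \ref{c3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part \ref{M1} is the equivalence of \ref{c1} and \ref{c4}, together with
Theorem~\ref{T:max} for $Y^T$. Part \ref{M2} follows because $Z$ vanishes on
$[\tau,\infty)$. For \ref{M3}, let $Z$ be a local martingale. Then \ref{c3} holds with
$T=t\wedge\tau$ for every $t\ge0$, so $Z^*_t=Z^*_{t\wedge\tau}$ is integrable by \ref{c2}.
By dominated convergence, $Z$ is a martingale. The reverse implication is immediate.
\end{proof}

The statement of \cite{CR} on multiplicative compensation is now a consequence.

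\begin{corollary}[Compensated exponential]
If $Y$ is special and $\Delta B^Y\ne-1$, then $Z/\Exp(B^Y)$ is a martingale whose running
maximum is integrable at all finite times.
\end{corollary}

\begin{proof}
By \eqref{eq:zeros}, the function $m=\Exp(B^Y)$ is bounded away from zero on compacts, so
integrability follows from Theorem~\ref{T:max}. For $s\le t$, that theorem applied to
$Y-Y^s$, together with \eqref{eq:flow}, gives
$\E[Z_t\mid\F_s]=Z_s\,\Exp(B^Y-(B^Y)^s)_t=Z_s\,m(t)/m(s)$.
\end{proof}

\section{Concluding remarks}\label{S:end}

The proof of Theorem~\ref{T:max} uses only the equation $Z=1+Z_-\sint Y$ and the fact that
the characteristics of $Y$ are deterministic. Its only division is by
$\sqrt{Z^*_-}\ge1$. This is why complex values, fixed times of discontinuity, and zeros of
$Z$ or $\Exp(B^Y)$ cause no case distinctions there.

For the same reason, that proof covers a special $d\times d$ matrix-valued semimartingale
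$Y$ with independent increments, where $Z=\Exp(Y)$ solves $Z=I+Z_-\sint Y$. Read $|\cdot|$
as the Frobenius norm, which is submultiplicative, and $\langle L\rangle$ as the sum of the
brackets of the entries of $L$. Then
$\langle H\sint L\rangle\le|H|^2\sint\langle L\rangle$, and the only other change is that
$|Z_0|=\sqrt d$. One obtains $\E[Z^*_t]\le2\sqrt d\,\e^{K_t}$ and $\E[Z_t]=\Exp(B^Y)_t$.
Thus the first-moment case of \cite[Proposition~3.1]{Behme} holds without stationarity of
increments or nonsingularity.

\end{document}
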